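\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[classification of universal deformation formulas]{The classification of universal deformation formulas for Connes--Moscovici's Hopf algebra}
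\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all universal deformation formulas of $\calh_1$ up to gauge equivalence, and give a closed form for those with nonzero first order Poisson bracket. The classification follows from a correspondence, valid for every $\calh_n$, between such formulas and Lagrangian subalgebras.
\end{abstract}

\section{Introduction}

The Hopf algebra $\calh_n$ entered noncommutative geometry through the transverse index theorem of Connes and Moscovici \cite{CM98}, where it organizes the operators transverse to a foliation of codimension $n$. This paper is about the set of all its universal deformation formulas. We describe this set in terms of Lie algebras for every $n$, and determine it completely for $n=1$.

A \emph{universal deformation formula} (UDF) of a complex Hopf algebra $\calh$ is a series $R=1\otimes1+\hbar R_1+\cdots\in(\calh\otimes\calh)[[\hbar]]$ with
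\begin{equation}\label{eq:udf}
(\Delta\otimes1)(R)\,(R\otimes1)=(1\otimes\Delta)(R)\,(1\otimes R),\qquad(\epsilon\otimes1)R=(1\otimes\epsilon)R=1.
\end{equation}
It deforms the product of every $\calh$-module algebra. Two UDFs are \emph{equivalent} if $R'=\Delta(g)R(g^{-1}\otimes g^{-1})$ for some $g\in1+\hbar\calh[[\hbar]]$, and then the deformed algebras are isomorphic. In \cite{CM04}, Connes and Moscovici used the Rankin--Cohen brackets to deform algebras carrying an $\calh_1$ action with a projective structure. Bieliavsky, Tang and Yao \cite{BTY} recovered this deformation by Fedosov's method, and Samsonov \cite{Sa} related it to Jordanian twists. Tang and Yao \cite{TY} then removed the projective structure. They proved that $\calh_1$ has a UDF whose first order term is $-\frac i2RC_1$, where
\[
RC_1=S(X)\otimes Y+Y\otimes X,
\]
and computed it up to $\hbar^2$. To our knowledge, their existence theorem is the strongest result on UDFs of $\calh_1$ so far. The Hochschild cohomology of the coalgebra $\calh_1$, which controls the infinitesimal problem, was determined in \cite{MR}. Deformations of the product of $\calh_1$ itself, a different problem, are treated in \cite{FW}.

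Our main result, Theorem \ref{thm:main}, is a list of all UDFs of $\calh_1$ up to equivalence, without repetition. There are four families. The first consists of the UDFs which make the functions on the frame bundle noncommutative. Those whose commutator starts in order $\hbar^k$ are parametrized by a nonzero scalar and a $k$-jet of an arc through the singular point of the cusp $v^2=u^3$. The other three families come from the three deformations of the Lie algebra of vector fields with a double zero. It follows that $RC_1$ has \emph{exactly one} quantization. We also show (Theorem \ref{thm:explicit}) that the UDF of \cite{TY} is equivalent to the product
\[
\prod_{j=l-1}^{0}\big(1+i\hbar\,(X-\delta_1Y+j\delta_1)\big),
\]
placed in the second tensor factor and evaluated at $l=-Y\otimes1$.

The classification rests on Theorem \ref{thm:corr}, which holds in every codimension. It identifies the UDFs of $\calh_n$ with certain Lagrangian subalgebras of $\fw\ltimes\fw^\vee$, where $\fw$ is the Lie algebra of polynomial vector fields on $\C^n$. The models for such a statement are Drinfeld's results on twists of enveloping algebras \cite{Dr83} and on Poisson homogeneous spaces \cite{Dr93}. We use Kontsevich's formality theorem \cite{K}, twisted by a flat connection as in \cite{K} and in the formality theorem for Lie pairs of Liao, Sti\'enon and Xu \cite{LSX}. The new step is to connect the resulting complex with $\calh_n$, compatibly with brackets. We do this with operators that depend on several affine charts.

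Section 2 proves the correspondence for $\calh_n$. Section 3 solves the resulting equations for $n=1$ and proves the main theorem. Section 4 contains the closed formulas. Throughout, $\fm=\hbar\C[[\hbar]]$ and $K=\C((\hbar))$.

\section{Quantization of Lagrangian subalgebras}

In this section we join the differential graded Lie algebra (DGLA) which governs UDFs of $\calh_n$ to a much smaller one by a chain of quasi-isomorphisms.

\subsection{Classical twists}
Write $\fw=\fb\oplus\fn$, where $\fb$ consists of the affine vector fields and $\fn$ of those vanishing to second order at $0$. Let $\{e_a\}$ be the monomial basis of $\fw$, and let $\fw^\vee$ be the span of the dual functionals $e_a^*$. The Lie algebra $\fd=\fw\ltimes\fw^\vee$ has the invariant form $\langle v+\xi,v'+\xi'\rangle=\xi(v')+\xi'(v)$. It is the sum of the isotropic subalgebras
\[
\fk=\fb\oplus\fb^\perp,\qquad\fl=\fn\oplus\fn^\perp .
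\]
An element $r\in\hbar(\Lambda^2\fk)[[\hbar]]$ has a graph $\Gamma_r=\{\tilde\lambda=\lambda+\iota_\lambda r:\lambda\in\fl[[\hbar]]\}$, which is Lagrangian in $\fd[[\hbar]]$. We call $r$ a \emph{classical twist} if $\Gamma_r$ is a subalgebra. Two classical twists are \emph{equivalent} if their graphs are conjugate under $\exp(\hbar\fk[[\hbar]])$.

With degrees shifted by one, $\Lambda\fk$ is a DGLA. Its bracket is the Schouten bracket of $\fk$, and its differential $d$ is the Chevalley--Eilenberg differential of $\fl$. As a complex it is $C(\fn;\Lambda(\fw/\fn))$. Cochains on $\fn$ are always taken with finite support.

The graph $\Gamma_r$ is a subalgebra exactly when the $3$-form $\langle[\tilde\lambda_1,\tilde\lambda_2],\tilde\lambda_3\rangle$ vanishes. Up to sign this form is $dr+\frac12[r,r]$, as in \cite{LWX}. Conjugation by $\kappa\in\fk$ moves $r$ with velocity
\[
\langle[\kappa,\tilde\lambda_1],\tilde\lambda_2\rangle=([\kappa,r]-d\kappa)(\lambda_1,\lambda_2).
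\]
So classical twists up to equivalence are the Maurer--Cartan elements of $\hbar(\Lambda\fk)[[\hbar]]$ up to gauge.

\subsection{Operators depending on charts}
We recall $\calh=\calh_n$ from \cite[\S1.1]{MR}. A diffeomorphism $\varphi$ of $\mathbb R^n$ lifts to the frame bundle by $\tilde\varphi(x,y)=(\varphi(x),\varphi'(x)y)$. The algebra $\calh$ consists of operators $h(fU_\varphi^*)=(h_\varphi f)U^*_\varphi$ on the crossed product. It is generated by the vector fields $X_k=y^\mu_k\,\partial/\partial x^\mu$ and $Y_i^j=y_i^\mu\,\partial/\partial y_j^\mu$, and by the operators $\delta^i_{jk}$ of multiplication by
\[
\gamma^i_{jk}(\varphi)=\big(y^{-1}\varphi'(x)^{-1}\partial_\mu\varphi'(x)\,y\big)^i_j\,y^\mu_k .
\]
The coproduct is defined by $h(ab)=\sum h_{(1)}(a)h_{(2)}(b)$.

Let $N$ be the group of formal diffeomorphisms $x+O(x^2)$, and $\calf$ the algebra of polynomials in their Taylor coefficients. Let $e=(0,1)$ be the standard frame. By \cite[Prop.~1.3 and \S2]{MR}, multiplication gives $\calh\cong\calf\otimes\calu$ as vector spaces. Here $\calu$ is the enveloping algebra of the span of the $X_k$ and $Y^j_i$. The factor $\calf$ is the subalgebra generated by the $\delta^i_{jk}$ and their iterated commutators with the $X_l$; its element $F$ is identified with the function $\psi\mapsto F_\psi(e)$ on $N$.

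For two diffeomorphisms put $h_{\varphi,\psi}=\tilde\varphi^*\circ h_{\psi\varphi^{-1}}\circ(\tilde\varphi^*)^{-1}$. The map $h\mapsto h_{\varphi,\psi}$ is an algebra homomorphism, and it sends
\[
X_k\mapsto X_k-\gamma^i_{jk}(\varphi)Y^j_i,\qquad Y^j_i\mapsto Y^j_i,\qquad\delta^i_{jk}\mapsto\gamma^i_{jk}(\psi)-\gamma^i_{jk}(\varphi).
\]
It does not change when $\varphi$ or $\psi$ is composed on the left with an affine map. By the definitions, $h_{\varphi,\varphi}1=\epsilon(h)$ and
\begin{equation}\label{eq:leibniz}
h_{\varphi_0,\varphi_2}(fg)=\sum(h_{(1)})_{\varphi_0,\varphi_1}f\cdot(h_{(2)})_{\varphi_1,\varphi_2}g,\qquad
h_{\varphi\sigma,\psi\sigma}=\tilde\sigma^*h_{\varphi,\psi}(\tilde\sigma^*)^{-1}.
\end{equation}
These are algebraic identities among finite jets. They therefore remain true for \emph{charts}, by which we mean $\varphi\in\C[[x]]^n$ with $\det\varphi'(0)\neq0$. Every chart is uniquely an affine map composed with an element of $N$. We regard $\calf$ as an algebra of functions of a chart which are invariant under affine maps.

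Let $z=(x,y-1)$, $\calo=\C[[z]]$ and $\Sigma=\C[\partial_z]$. Denote by $T(m)$ the formal $m$-vector fields in $z$, and put
\[
D(m)=\calo\otimes\Sigma^{\otimes m},\qquad\calp(m)=\calf^{\otimes(m+1)}[[z]]\otimes\Sigma^{\otimes m}\qquad(m\geq0).
\]
Thus $D(m)$ is the space of $m$-differential operators on $\calo$. An element of $\calp(m)$ is a family $A(\varphi_0,\dots,\varphi_m)$ of such operators indexed by $m+1$ charts. For $A'\in\calp(l)$ define
\[
(A\circ_iA')(\varphi_0,\dots,\varphi_{m+l-1})=A(\varphi_0,\dots,\varphi_{i-1},\varphi_{i+l-1},\dots,\varphi_{m+l-1})\circ_iA'(\varphi_{i-1},\dots,\varphi_{i+l-1}),
\]
where on the right $A'$ is inserted in the $i$-th argument of $A$. This makes $\calp$ a nonsymmetric operad. It contains $D$ as the constant families, and in particular it contains the product of $\calo$. Likewise the spaces $\calh^{\otimes m}$ form an operad with multiplication $1\otimes1$. There $\circ_i\,h'$ replaces the $i$-th factor $h_i$ by $\Delta^{(l)}(h_i)h'$, where $\Delta^{(l)}:\calh\to\calh^{\otimes l}$ is the iterated coproduct and $\Delta^{(0)}=\epsilon$.

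An operad with multiplication is a DGLA under the Gerstenhaber bracket and the Hochschild differential \cite{GV}. We write $C(\calh)$ for the DGLA obtained from $\calh$. Its Maurer--Cartan equation for $R-1\otimes1$ is the first equation of \eqref{eq:udf}, and its gauge action is $R\mapsto\Delta(g)R(g^{-1}\otimes g^{-1})$. Applying $1\otimes\epsilon\otimes1$ to that equation shows that $(\epsilon\otimes1)R=(1\otimes\epsilon)R$ is a scalar, which a scalar $g$ turns into $1$. Hence the gauge classes are the equivalence classes of UDFs.

A vector field $v\in\fw$ lifts to a derivation $\hat v$ of $\calo$. It acts on $T$ and $D$ by commutator, and on $\calp$ by
\[
(v\cdot A)(\varphi_0,\dots,\varphi_m)=[\hat v,A(\varphi_0,\dots,\varphi_m)]-\frac d{d\varepsilon}\Big|_{0}A\big(\varphi_0+\varepsilon v(\varphi_0),\dots,\varphi_m+\varepsilon v(\varphi_m)\big).
\]
This is a Lie algebra action by derivations of the operad, and it kills the multiplication. By \eqref{eq:leibniz}, the formula
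\[
\chi(h_1\otimes\dots\otimes h_m)(\varphi_0,\dots,\varphi_m)(f_1,\dots,f_m)=\prod_{i=1}^m(h_i)_{\varphi_{i-1},\varphi_i}f_i
\]
defines a morphism $\chi$ of operads with multiplication, with values in the $\fw$-invariants of $\calp$.

\subsection{Comparison of the complexes}
For $M=T,D,\calp$, let $C(\fw;M)$ be the Chevalley--Eilenberg complex obtained by letting each Taylor coefficient in $z$ take an additional factor in $\Lambda\fw^\vee$. For instance,
\[
C^p(\fw;\calp(m))=(\Lambda^p\fw^\vee\otimes\calf^{\otimes(m+1)})[[z]]\otimes\Sigma^{\otimes m}.
\]
The differential is well defined, since only finitely many $e_a$ contribute to each Taylor coefficient. The total complexes are DGLAs. Each total degree involves finitely many pairs $(p,m)$, so all filtrations used below are finite in each degree.

\begin{lemma}\label{lem:shapiro}
Let $M$ be $T(m)$ or $\calp(m)$. The inclusion of the relative complex $C(\fw,\fb;M)$ in $C(\fw;M)$ is a quasi-isomorphism. Evaluation at $z=0$ identifies $C(\fw,\fb;M)$ with $C(\fn;M/zM)$.
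\end{lemma}
\begin{proof}
Filter by the degree in $\fb^\perp$. The first page is the cohomology of $\fb$ with coefficients in a module of the form $V[[z]]$, or in an increasing union of such modules according to the order of the operators. The lifts of a basis of $\fb$ form an $\calo$-basis of the derivations of $\calo$. So the complex of $\fb$ is the de Rham complex of a flat connection on $V[[z]]$. By the formal Poincar\'e lemma its higher cohomology vanishes, and evaluation identifies the invariants with $V$. Evaluation is a chain map because $\fn$ preserves $zM$.
\end{proof}

\begin{lemma}\label{lem:classical}
The DGLA $C(\fw,\fb;T)$ is isomorphic to $\Lambda\fk$.
\end{lemma}
\begin{proof}
For $b\in\fb$, let $Z_b$ be the $\fb$-invariant vector field with value $-\hat b$ at $e$. For $\alpha\in\fb^\perp$, let $\tilde\alpha$ be the invariant $\calo$-valued $1$-cochain with value $\alpha$ at $e$. By Lemma \ref{lem:shapiro}, the map $b\mapsto Z_b$, $\alpha\mapsto\tilde\alpha$ extends to an isomorphism of differential graded algebras. It remains to compare the brackets of generators.

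Both $Z_b+\hat b$ and $Z_{b'}+\hat b'$ vanish at $e$, hence so does their bracket. This gives $[Z_b,Z_{b'}]=Z_{[b,b']}$. Invariance of $\tilde\alpha$ means $\hat b(\tilde\alpha(v))=\tilde\alpha([b,v])$, so $[Z_b,\tilde\alpha]$ has the value $\ad_b^*\alpha$ at $e$. Finally $[\tilde\alpha,\tilde\alpha']=0$.
\end{proof}

\begin{lemma}\label{lem:zigzag}
The DGLA morphisms $\chi:C(\calh)\to C(\fw;\calp)$ and $C(\fw;D)\hookrightarrow C(\fw;\calp)$ are quasi-isomorphisms.
\end{lemma}
\begin{proof}
For $\chi$ it suffices to treat each $m$ separately. By Lemma \ref{lem:shapiro} we must compute the cohomology of $\fn$ with coefficients in $\calf\otimes V$, where $V=\calf^{\otimes m}\otimes\Sigma^{\otimes m}$. Here the first $\calf$ is the regular representation of $N$, and $\Sigma$ is the space of distributions supported at $e$. As $V$ is a rational $N$-module, $\calf\otimes V$ is isomorphic to $\calf$ tensored with the trivial module on $V$. The complex $C(\fn;\calf)$ is the polynomial de Rham complex of $N$, an inverse limit of affine spaces. So the higher cohomology vanishes, and setting $\varphi_0=\mathrm{id}$ identifies the invariants with $V$.

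For $F_i\in\calf$ and $Z_i\in\calu$, the image of $\chi(F_1Z_1\otimes\dots\otimes F_mZ_m)$ in $V$ is
\[
(\varphi_1,\dots,\varphi_m)\longmapsto\prod_iF_i(\varphi_i\varphi_{i-1}^{-1})\ \bigotimes_i(\tilde\varphi_{i-1}^{-1})_*(Z_i|_e).
\]
The map $Z\mapsto Z|_e$ is a bijection $\calu\to\Sigma$. The substitution $(\varphi_i)\mapsto(\varphi_i\varphi_{i-1}^{-1})$ is an automorphism of the variety $N^m$, and the action of $N$ on $\Sigma$ is regular with regular inverse. Therefore $\calh^{\otimes m}\to V$ is bijective.

For the inclusion, fix $p$ and consider the Hochschild differential. The cosimplicial space $C^p(\fw;\calp(\bullet))$ is the diagonal of the tensor product of $\Sigma^{\otimes\bullet}$ and $(\Lambda^p\fw^\vee\otimes\calf^{\otimes(\bullet+1)})[[z]]$. The cofaces of the second factor insert $1\in\calf$. Evaluation at $\varphi_0=\mathrm{id}$ contracts that factor onto $(\Lambda^p\fw^\vee)[[z]]$. The Eilenberg--Zilber and K\"unneth theorems give the claim.
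\end{proof}

\begin{lemma}\label{lem:formality}
There is an $L_\infty$ quasi-isomorphism $C(\fw;T)\to C(\fw;D)$ which induces Kontsevich's morphism $T\to D$ on the quotients $p=0$.
\end{lemma}
\begin{proof}
Kontsevich \cite[\S\S6--7]{K} constructs an $L_\infty$ morphism $U=(U_k):T\to D$ with the following properties. The map $U_1$ is the Hochschild--Kostant--Rosenberg quasi-isomorphism. Each $U_k$ is a differential expression with constant coefficients. For $k\geq2$, $U_k$ vanishes when all its arguments are vector fields.

Extend $U$ linearly over the differential graded algebra $\Lambda\fw^\vee$. The element $\theta=\sum e_a^*\otimes\hat e_a$ satisfies the Maurer--Cartan equation, and $U$ sends it to itself. Twisting the differentials by $\theta$ produces $C(\fw;T)$ and $C(\fw;D)$. The twisted morphism has components $\sum_j\frac1{j!}U_{k+j}(\theta,\dots,\theta,\,\cdot\,)$. These sums are finite, since each $\theta$ lowers $m$ by one. Each $\theta$ also raises $p$ by one. So the linear component is $U_1$ plus terms raising $p$, and it is a quasi-isomorphism.
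\end{proof}

A UDF $R$ defines a star product $\star_R$ on $\calo[[\hbar]]$, in which the $\delta^i_{jk}$ act by zero.

\begin{theorem}\label{thm:corr}
For every $n\geq1$ there is a bijection between equivalence classes of UDFs $R$ of $\calh_n$ and equivalence classes of classical twists $r=\hbar r_1+\cdots$. It has the following properties.
\begin{enumerate}
\item There is an isomorphism of graded Lie algebras $\Phi:H(C(\calh_n))\to H(\Lambda\fk)$ with $\Phi[R_1]=[r_1]$ for all corresponding $R$ and $r$.
\item The product $\star_R$ is equivalent to Kontsevich's star product for the invariant bivector defined by the $\Lambda^2\fb$ component of $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
The lemmas give a chain of $L_\infty$ quasi-isomorphisms
\[
C(\calh_n)\longrightarrow C(\fw;\calp)\longleftarrow C(\fw;D)\longleftarrow C(\fw;T)\longleftarrow\Lambda\fk .
\]
An $L_\infty$ quasi-isomorphism of DGLAs $\fg\to\fg'$ induces a bijection between the gauge classes of Maurer--Cartan elements of $\hbar\fg[[\hbar]]$ and $\hbar\fg'[[\hbar]]$; see \cite[\S4]{K} and \cite{Y}. This gives the bijection. Taking for $\Phi$ the induced map on cohomology gives (1). For (2), apply the DGLA morphism $C(\fw;\calp)\to D$ which keeps the part $p=0$ and sets every chart equal to the identity.
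\end{proof}

\begin{remark}\rm
Let $q_0,\dots,q_n\in\C^n$ be affinely independent, and let $\fg\subset\fw[[\hbar]]$ be the subalgebra of vector fields vanishing at the points $\hbar q_i$. At these points a monomial of degree $k\geq2$ agrees with a unique affine function, whose coefficients lie in $\fm^{k-1}$. So $\fg\oplus\fg^\perp$ is the graph of a classical twist. Equivalences move $\fg$ only by affine maps, so this twist is not equivalent to $0$. Every simplex therefore yields a nontrivial UDF of $\calh_n$. For $n\geq2$ we do not list all classical twists.
\end{remark}

\section{The classification in codimension one}

From now on $n=1$. We write $f$ for $f(x)\partial_x$, so that $[f,g]=fg'-gf'$, $\fb=\langle1,x\rangle$ and $\fn=\langle x^i:i\geq2\rangle$. For a functional $\eta$ put $\partial\eta(f,g)=\eta([f,g])$. A family in $\C[[\hbar]]$ is called \emph{null} if it tends to $0$ in the $\hbar$-adic topology.

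An element $r\in\hbar(\Lambda^2\fk)[[\hbar]]$ consists of a scalar $t\in\fm$, two null sequences $a_i,b_i\in\fm$ for $i\geq2$, and a form $\omega\in\hbar(\Lambda^2\fb^\perp)[[\hbar]]$. Its $\Lambda^2\fb$ component is $t\,x\wedge1$. Put
\[
p_i=x^i-b_ix-a_i,
\]
and define functionals $\ell_0,\ell_1$ by $f\equiv\ell_0(f)+\ell_1(f)x$ modulo the $p_i$. Then $\Gamma_r$ is topologically spanned by
\begin{equation}\label{eq:graph}
p_i+\iota_{p_i}\omega\quad(i\geq2),\qquad\ell_0-t\cdot x,\qquad\ell_1+t\cdot1 .
\end{equation}
The group $\exp(\hbar\fk[[\hbar]])$ is the semidirect product of two subgroups. One consists of the substitutions $f\mapsto\lambda^{-1}f(\lambda x+\nu)$ with $\lambda\in1+\fm$ and $\nu\in\fm$. The other consists of the maps $f+\xi\mapsto f+\xi+\iota_f\partial\eta$ with $\eta\in\hbar\fb^\perp[[\hbar]]$.

\subsection{The case $t\neq0$}

\begin{proposition}\label{prop:cusp}
The classical twists with $t=\tau\hbar^k+O(\hbar^{k+1})$, $\tau\neq0$, are classified up to equivalence by the pairs $u,v\in\fm/\fm^{k+1}$ with $v^2\equiv u^3\pmod{\fm^{k+1}}$. The pair $(k,\tau)$ is an invariant. When $t=\tau\hbar^k$ and $b_2=0$, we have $u\equiv a_2$ and $4v\equiv a_3$.
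\end{proposition}
\begin{proof}
Over $K$, the vectors \eqref{eq:graph} span the graph of the form $\Omega=t^{-1}\ell_0\wedge\ell_1+\omega$ on $\fw$. So $r$ is a classical twist if and only if $\Omega$ is a cocycle.

Suppose that it is, and define $\xi$ by $\xi(f')=\Omega(1,f)$. The cocycle $\Omega-\partial\xi$ is killed by contraction with the vector field $1$, hence is invariant under it. That vector field acts surjectively on $\Lambda^2\fw$, so $\Omega=\partial\xi$. Put $\mu_j=t\,\xi(x^j)$. Evaluating $t\Omega=t\,\partial\xi$ on monomials gives $\mu_0=1$ and, for $i,j\geq2$,
\begin{gather*}
a_j=(1-j)\mu_j,\qquad b_j=j\mu_{j-1},\\
t\,\omega(x^i,x^j)=M_{ij}:=(j-i)\mu_{i+j-1}+j(i-1)\mu_i\mu_{j-1}-i(j-1)\mu_j\mu_{i-1}.
\end{gather*}
Classical twists with a given $t$ thus correspond to null sequences $\mu_1,\mu_2,\dots$ in $\fm$ such that all $M_{ij}$ lie in $t\fm=\fm^{k+1}$.

Composing $\xi$ with a substitution replaces $t$ by $\lambda t$ and $\mu_1$ by $\lambda\mu_1+\nu$. Exactly one substitution achieves $t=\tau\hbar^k$ and $\mu_1=0$. An element $\eta$ fixes $t$ and $\mu_1$, and adds $t\eta(x^j)$ to $\mu_j$. So the classes correspond to the sequences $(\mu_j)_{j\geq2}$ modulo $\fm^{k+1}$ for which all $M_{ij}\equiv0$.

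Put $u=-\mu_2$ and $v=-\mu_3/2$. Since $M_{2j}=(j-2)\mu_{j+1}+j\mu_2\mu_{j-1}$, the congruences $M_{2j}\equiv0$ force
\[
\mu_{2j}\equiv(1-2j)u^j,\qquad\mu_{2j+1}\equiv-2j\,u^{j-1}v\qquad(j\geq1).
\]
With these values $M_{34}=\mu_6+8\mu_3^2-9\mu_2\mu_4=32(v^2-u^3)$, so the stated condition is necessary.

Conversely, take these values as the definition of $\mu_j$. For $(u,v)=(s^2,s^3)$ they become $\mu_j=(1-j)s^j$. With $I=(i-1)^2$ and $I'=(j-1)^2$ we then find
\[
M_{ij}=\big((I-I')+I(I'-1)-I'(I-1)\big)s^{i+j-1}=0.
\]
So every polynomial $M_{ij}(u,v)$ is divisible by $v^2-u^3$, and the condition is sufficient.
\end{proof}

\subsection{The case $t=0$}
Let $\fg$ be the closed span of the $p_i$. By \eqref{eq:graph},
\[
\Gamma_r=\{f+\xi:\ f\in\fg,\ \xi|_\fg=\omega(f,\cdot)\}.
\]
Hence $r$ is a classical twist if and only if $\fg$ is a subalgebra and $\omega$ is a cocycle on it. An element $\eta$ fixes $\fg$ and adds $\partial\eta$ to $\omega$. A unique translation makes $b_2=0$. We assume this from now on, and the remaining substitutions are the dilations. Write
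\[
p_2=x^2-a,\qquad p_3=x^3-bx-c.
\]
The three families in the next lemma are Fialowski's deformations of $\fn$ (see \cite{FF}). They also occur in the classification of subalgebras of codimension two in \cite{PS}. We need them over $\C[[\hbar]]$, so we give a proof.

\begin{lemma}\label{lem:subalg}
The subalgebras $\fg$ are the following, with parameters in $\fm$.
\begin{enumerate}[\rm(A)]
\item $b=a$ and $c=0$. Then $\fg$ consists of the multiples of $x^2-a$.
\item $a=c=0$ and $b\neq0$. Then $\fg=\{f:\ f(0)=0,\ 6f'(0)+bf'''(0)=0\}$.
\item $(a,b,c)=(s^2,-3s^2,4s^3)$ with $s\neq0$. Then $\fg=\{f:\ f(s)=0,\ f'(s)=sf''(s)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\geq3$ we have $[p_2,p_j]=(j-2)x^{j+1}-jax^{j-1}+b_jx^2+2a_jx+ab_j$. If $\fg$ is a subalgebra, $\ell_0$ and $\ell_1$ vanish on this element. Hence
\[
(j-2)a_{j+1}=ja\,a_{j-1}-2ab_j,\qquad(j-2)b_{j+1}=ja\,b_{j-1}-2a_j .
\]
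So $(a,b,c)$ determines $\fg$, and
\begin{gather*}
a_4=3a^2-2ab,\quad b_4=-2c,\quad a_5=4ac,\quad b_5=4ab-3a^2,\\
a_6=7a^3-6a^2b,\quad b_6=-6ac,\quad b_7=9a^2b-8a^3,\quad a_8=13a^4-12a^3b.
\end{gather*}
Applying $\ell_1$ and $\ell_0$ to
\begin{equation}\label{eq:34}
[p_3,p_4]=x^6-3bx^4-8cx^3+3a_4x^2-2c^2-ba_4
\end{equation}
gives $c(3a+b)=0$ and $5c^2=4a(a-b)(2a-b)$.

If $c\neq0$, then $b=-3a$ and $c^2=16a^3$. The element $s=c/(4a)$ has square $a$, so it lies in $\fm$, and we are in case (C). If $c=0$, then $a=0$, $b=a$ or $b=2a$. When $b=2a$ we have $[p_4,p_5]=x^8+20a^2x^4-5a^4$, on which $\ell_0$ takes the value $-36a^4$, so $a=0$. This leaves (A) and (B).

Conversely, (A) is clearly a subalgebra. In cases (B) and (C), put $w=x$ and $w=x-s$ respectively. Then $\fg$ is spanned by the multiples of $w^4$ together with $w^2,\ w^3-bw$ in case (B), and with $w^2+2sw,\ w^3$ in case (C). It is a subalgebra because
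\[
[w^2,w^3-bw]=w^4+bw^2,\qquad[w^2+2sw,w^3]=w^4+4sw^3.\qedhere
\]
\end{proof}

We turn to the cocycles. Call a cocycle on $\fg$ \emph{reduced} if $\omega(p_2,\cdot)=0$. Write $\eta_j=\eta(p_j)$. Since $[p_2,p_j]=(j-2)p_{j+1}-jap_{j-1}+b_jp_2$, the cocycle $\omega+\partial\eta$ is reduced exactly when
\begin{equation}\label{eq:reduce}
(j-2)\eta_{j+1}=ja\,\eta_{j-1}-b_j\eta_2-\omega(p_2,p_j)\qquad(j\geq3).
\end{equation}
The values $\eta_2,\eta_3$ are free and determine the others. If they and $\omega$ are $\fm$-valued and $\omega$ is null, then $\eta$ is $\fm$-valued and null. So we may assume that $\omega$ is reduced.

Let $Z$ be the module of reduced cocycles whose values $\omega(p_i,p_j)$ form a null family in $\C[[\hbar]]$. Put
\[
P(\omega)=\omega(p_3,p_4),\qquad Q(\omega)=\omega(p_3,p_6).
\]
We use two facts from Goncharova's theorem \cite{Go}, \cite[\S2.3]{Fu} about $L_k=x^{k+1}\C[x]\partial_x$, where $k\geq1$ and $x^i$ has weight $i-1$. Each $H_j(L_k)$ is finite dimensional. The space $H_2(L_1)$ has dimension two, with weights $5$ and $7$.

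\begin{lemma}\label{lem:cocycles}
In case {\rm(A)}, the map $(P,Q):Z\to\C[[\hbar]]^2$ is bijective, and every reduced coboundary is zero. In cases {\rm(B)} and {\rm(C)}, the map $P:Z\to\C[[\hbar]]$ is bijective. It sends the reduced coboundaries of $\fm$-valued functionals onto $b^2\fm$ and $s^3\fm$ respectively.
\end{lemma}
\begin{proof}
Modulo $\hbar$, an element of $Z$ is a reduced cocycle on $\fn=L_1$. By \eqref{eq:reduce}, a reduced coboundary on $\fn$ is zero. So this cocycle has components in weights $5$ and $7$ only. The first is determined by its value on $(x^3,x^4)$. The second is determined by its value on $(x^3,x^6)$, because the cocycle identity on $(x^2,x^3,x^5)$ gives $\omega(x^4,x^5)=-3\omega(x^3,x^6)$. Thus $P(\omega),Q(\omega)\in\fm$ implies $\omega\in\hbar Z$. It follows that $(P,Q)$ embeds $Z$ as a direct summand of $\C[[\hbar]]^2$.

\emph{Case} (A). Put $q=x^2-a$, and define $\zeta_0,\zeta_1$ on $\fg$ by $f/q\equiv\zeta_0(f)+\zeta_1(f)x$ modulo $q$. These are characters, since $[\fg,\fg]$ consists of multiples of $q^2$. They span the solutions of \eqref{eq:reduce} for $\omega=0$. So reduced coboundaries vanish.

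It remains to see that $Z$ has rank two. For $a=0$ this is Goncharova's theorem. For $a\neq0$, consider $\zeta_0\wedge\zeta_1$ and
\[
\psi(f,g)=\frac1{\sqrt a}\int_{-\sqrt a}^{\sqrt a}(f'g''-f''g')\,dx .
\]
Their values on $(p_i,p_j)$ are monomials in $a$ whose degrees grow with $i+j$, so both are null. The form $\psi$ is a cocycle. Indeed, the integrand of its coboundary is, up to sign, the derivative of the Wronskian of three elements of $\fg$, and this Wronskian vanishes at both endpoints.

For $f\in\fg$, the chain $C_f=f\wedge fx^3-3\,fx\wedge fx^2$ is a cycle. We compute, integrating by parts in the last formula,
\[
(\zeta_0\wedge\zeta_1)(C_q)=4a,\qquad(\zeta_0\wedge\zeta_1)(C_{q^2})=0,\qquad\psi(C_{q^2})=-\frac6{\sqrt a}\int_{-\sqrt a}^{\sqrt a}q^4\,dx\neq0 .
\]
So the reductions of the two cocycles are linearly independent.

\emph{Cases} (B) \emph{and} (C). Let $\fg_K$ be the $K$-span of the $p_i$, and let $w$ be as in the proof of Lemma \ref{lem:subalg}. We claim that $H_2(\fg_K)=0$. The ideal $L=w^4K[w]$ is isomorphic to $L_3\otimes K$, and the quotient $\fg_K/L$ is nonabelian of dimension two. Also $\fg_K$ contains an element $w+O(w^2)$. This element has nonnegative integer eigenvalues on $\fg_K/L$, and positive integer eigenvalues on the finite dimensional space $H_j(L)$ for $j>0$. It therefore acts invertibly on the complex $\Lambda(\fg_K/L)\otimes H_j(L)$. Its action is also null-homotopic, so the complex is acyclic. The Hochschild--Serre spectral sequence now gives $H_2(\fg_K)=H_2(\fg_K/L)=0$.

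Every element of $Z$ is thus $\partial\eta$ for a $K$-valued solution $\eta$ of \eqref{eq:reduce} with $\omega=0$. These solutions form a plane, which contains the nonzero character $f\mapsto f'|_{w=0}$. Hence $Z$ has rank at most one. For such a solution, $\eta_4=(3a-b)\eta_2$ and $\eta_6=(6a^2-3ab)\eta_2$. By \eqref{eq:34},
\begin{equation}\label{eq:P}
P(\partial\eta)=\eta_6-3b\eta_4-8c\eta_3+3a_4\eta_2=3(a-b)(5a-b)\eta_2-8c\eta_3 .
\end{equation}
Give $s,b,\eta_j$ the weights $1,2,j-1$. Then $Q(\partial\eta)$ is a homogeneous polynomial of weight $7$. In case (B), the choice $(\eta_2,\eta_3)=(1,0)$ gives $P=3b^2$ and $Q\in\C b^3$. In case (C), the choice $(0,1)$ gives $P=-32s^3$ and $Q\in\C s^5$. In both cases $Q\in\fm P$, so the direct summand $Z$ has a generator with $P=1$. The last assertion follows from \eqref{eq:P}.
\end{proof}

\begin{theorem}\label{thm:main}
The equivalence classes of universal deformation formulas of $\calh_1$ are in bijection with the disjoint union of the following four sets, in which $k\geq1$ is an integer and $\tau\in\C^\times$.
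\begin{enumerate}[\rm(I)]
\item The quadruples $(k,\tau,u,v)$ with $u,v\in\fm/\fm^{k+1}$ and $v^2\equiv u^3\pmod{\fm^{k+1}}$.
\item The triples $(a,P,Q)\in\fm^3$, modulo $(a,P,Q)\sim(\lambda^2a,\lambda^5P,\lambda^7Q)$ for $\lambda\in1+\fm$.
\item The triples $(k,\tau,P)$ with $P\in\fm/\fm^{2k+1}$.
\item The triples $(k,\tau,P)$ with $P\in\fm/\fm^{3k+1}$.
\end{enumerate}
The product $\star_R$ is noncommutative exactly in type {\rm(I)}, and then its commutator starts in order $\hbar^k$. A UDF of type {\rm(I)} with $k=1$ is determined up to equivalence by the cohomology class of $R_1$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:corr} it suffices to classify classical twists. Those with $t\neq0$ give (I), by Proposition \ref{prop:cusp}.

Let $t=0$. After the normalizations above, an equivalence consists of a dilation and a reduced coboundary. The dilation $f\mapsto\lambda f(x/\lambda)$ multiplies $s,a,b,P,Q$ by $\lambda,\lambda^2,\lambda^2,\lambda^5,\lambda^7$. By Lemmas \ref{lem:subalg} and \ref{lem:cocycles}, case (A) gives (II). In case (B), exactly one $\lambda\in1+\fm$ makes $b=\tau\hbar^k$, and then $P$ is well defined modulo $b^2\fm$. This gives (III). In the same way, case (C) with $s=\tau\hbar^k$ gives (IV).

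The statement on $\star_R$ follows from Theorem \ref{thm:corr}(2).

Finally, let $k=1$ in type (I). The coordinates $t,a_2,a_3$ on $\Lambda^2\fk$ vanish on $d\fk$. Indeed, $d$ kills $x$, sends $1$ to an element whose only nonzero coordinate is $b_2$, and sends $\fb^\perp$ into $\Lambda^2\fb^\perp$. So $[r_1]$ determines the coefficients of $\hbar$ in $t,a_2,a_3$, and these determine $\tau,u,v$. Now apply Theorem \ref{thm:corr}(1).
\end{proof}

\section{Closed formulas}

We now write down all UDFs of type (I) with $k=1$. Recall that $\calh_1$ is generated by $X,Y$ and commuting elements $\delta_j$, $j\geq1$, with
\[
[Y,X]=X,\qquad[Y,\delta_j]=j\delta_j,\qquad[X,\delta_j]=\delta_{j+1}.
\]
The elements $Y$, $\delta_1$ and $\delta_2'=\delta_2-\frac12\delta_1^2$ are primitive, and $\Delta X=X\otimes1+1\otimes X+\delta_1\otimes Y$. Put $X'=X-\delta_1Y=-S(X)$ and $E_l=X'+l\delta_1$. Then
\begin{equation}\label{eq:E}
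\Delta E_l=E_l\otimes1+1\otimes X'+(l-Y)\otimes\delta_1,\qquad E_lY=(Y-1)E_l .
\end{equation}
For integers $l\geq0$ define
\[
J(l)=(1+\hbar E_{l-1})\cdots(1+\hbar E_1)(1+\hbar E_0)=\sum_k\hbar^k\sum_{l>j_k>\dots>j_1\geq0}E_{j_k}\cdots E_{j_1}.
\]
The coefficient of $\hbar^k$ is a polynomial $\sum_jl^jJ_{k,j}$ in $l$ of degree at most $2k$, with $J_{k,j}\in\calh_1$. We set
\[
J=\sum_{k,j}\hbar^k\,(-Y)^j\otimes J_{k,j}.
\]
The product $J(l)$ is suggested by the expansion of a power of $\partial_x$ in another coordinate, in the spirit of the pseudodifferential approach of \cite{CMZ}. When all $\delta_j$ are set to zero, $J$ becomes the Jordanian twist of \cite{CGG}.

\begin{proposition}\label{prop:J}
The element $J$ is a UDF of $\calh_1$. Its first order term is cohomologous to $-\frac12RC_1$.
\end{proposition}
\begin{proof}
Put $J[l]=\sum\hbar^k(l-Y)^j\otimes J_{k,j}$. The recursion $J(l+1)=(1+\hbar E_l)J(l)$ holds identically in $l$. Together with \eqref{eq:E} it gives
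\[
\big(1\otimes1+\hbar\,(1\otimes X'+(l-Y)\otimes\delta_1)\big)J[l]=J[l+1],\qquad(E_l\otimes1)J[l]=J[l+1](E_l\otimes1).
\]
Hence $\Delta(1+\hbar E_l)\,J[l]=J[l+1]\,((1+\hbar E_l)\otimes1)$. By induction on $l$,
\[
\Delta(J(l))\,J=J[l]\,(J(l)\otimes1).
\]
In each order of $\hbar$ both sides are polynomials in $l$. We may therefore replace $l$ by $-Y$ in a new first tensor factor. The result is $(1\otimes\Delta)(J)(1\otimes J)=(\Delta\otimes1)(J)(J\otimes1)$. The counit conditions follow from $J(0)=1$ and $\epsilon(J(l))=1$.

The coefficient of $\hbar$ in $J(l)$ is $lX'+\binom l2\delta_1$. So the first order term of $J$ is
\[
J_1=-Y\otimes X'+\tfrac12Y(Y+1)\otimes\delta_1.
\]
For $h=X'(Y+1)$, formula \eqref{eq:E} gives
\[
\Delta h-h\otimes1-1\otimes h=X'\otimes Y+Y\otimes X'-Y\otimes\delta_1Y-Y(Y+1)\otimes\delta_1 .
\]
Adding $RC_1=-X'\otimes Y+Y\otimes X'+Y\otimes\delta_1Y$ to this coboundary yields $-2J_1$.
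\end{proof}

For $\rho\in\C^\times$, let $J^\rho$ be $J$ with $\hbar$ replaced by $\rho\hbar$. For $\alpha,\beta\in\C$, put $\Theta_{\alpha,\beta}=\exp\ad(\alpha\delta_1+\beta\delta_2')$. This is a Hopf algebra automorphism of $\calh_1$, because $\alpha\delta_1+\beta\delta'_2$ is primitive and its adjoint action is locally nilpotent.

\begin{theorem}\label{thm:explicit}
Let $R$ be a UDF of $\calh_1$ such that $\star_R$ is noncommutative modulo $\hbar^2$. Then $R$ is equivalent to
\[
(\Theta_{\alpha,\beta}\otimes\Theta_{\alpha,\beta})(J^\rho)
\]
for exactly one $(\rho,\alpha,\beta)\in\C^\times\times\C^2$. Every UDF whose first order term is cohomologous to $-\frac\rho2RC_1$ is equivalent to $J^\rho$. In particular, the UDF of Tang and Yao is equivalent to $J^{\,i}$.
\end{theorem}
\begin{proof}
The commutator of $\star_J$ is $\hbar(Xf\,Yg-Yf\,Xg)+O(\hbar^2)$, so $J$ has type (I) with $k=1$. The last two assertions now follow from Theorem \ref{thm:main}, Proposition \ref{prop:J} and the first order term $-\frac i2RC_1$ computed in \cite[\S4]{TY}.

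For $k=1$ the congruence in (I) is automatic. So these classes are parametrized by the coordinates $(t,a_2,a_3)\in\C^\times\times\C^2$ of $\Phi[R_1]$. Passing from $J$ to $J^\rho$ multiplies this triple by $\rho$. It remains to show that the $\Theta_{\alpha,\beta}$ fix $t$ and act simply transitively on $(a_2,a_3)$.

The closed elements of $\fk$ are spanned by $x$ and the functionals $\eta^2,\eta^3$ dual to $x^2,x^3$. The derived algebra of this Lie algebra is $\langle\eta^2,\eta^3\rangle$. Since $[Y,\delta_1]=\delta_1$ and $[Y,\delta_2']=2\delta_2'$, the isomorphism $\Phi$ maps $\delta_1,\delta_2'$ to a basis of that plane. The Gerstenhaber bracket of a primitive element with a cochain is its adjoint action. Hence $\Phi$ carries the action of the $\Theta_{\alpha,\beta}$ to that of the maps $\exp\ad(c_2\eta^2+c_3\eta^3)$ with $c_2,c_3\in\C$. We have $[\eta^j,x]=(j-1)\eta^j$ and $[\fb^\perp,\fk]\subset\fb^\perp$. So such a map fixes $t$ and translates $(a_2,a_3)$ by $\pm t\,(c_2,2c_3)$. As $t\neq0$, the action is simply transitive.
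\end{proof}

\end{document}
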